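# Exact ZF and MMSE Analysis in Doubly Correlated Rician Fading with LoS of Arbitrary Rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study zero-forcing (ZF) and minimum mean-squared-error (MMSE) detection for multiple input/multiple output (MIMO) spatial multiplexing under Rician fading. Siriteanu *et al.* expressed the moment generating function (m.g.f.) of the ZF signal-to-noise ratio (SNR) as an infinite series, for a rank-1 line-of-sight (LoS) component and no receive correlation. We first allow any LoS rank $r$, and obtain the m.g.f. in closed form as a sum of at most $r+1$ residues. We then allow any transmit and receive correlation, and either detector. For this general Kronecker model, we express the outage probability and the ergodic capacity as single integrals of explicit functions, and bound the quadrature error for the former. Finally, we show that efficient exact evaluation cannot extend to all Gaussian channels under standard complexity assumptions: without the Kronecker structure, high-precision computation of the outage probability is #P-hard, even for independent channel entries.

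## I. Introduction

### A. Background, Motivation, and Scope

The performance of a linear MIMO detector is determined by the distribution of its per-stream SNR. For ZF in transmit-correlated Rayleigh fading, this is a gamma distribution [2], [3]. A LoS component makes the Gram matrix of the channel noncentral Wishart, and the distribution of the SNR, which is a Schur complement in that matrix, becomes much harder to find.

A rank-1 LoS component describes two distant compact arrays. Short-range and multiuser links have higher rank, and closely spaced receive antennas are correlated. We therefore consider an arbitrary mean together with separable (Kronecker) correlation on both sides, for any finite numbers of antennas.

### B. Limitations of Previous Work

The closest exact results are as follows.

- **ZF.** The SNR distribution is known without receive correlation when only the intended stream is Rician [4], when a mean–correlation condition makes it gamma [5], and when the mean has rank 1 [1]. The last result is an infinite series whose truncation fails numerically at realistic Rician $K$-factors. Its authors list higher rank and MMSE as future work. For real matrices, [6] proves a mixture representation for any rank, but finds the weights only for rank 1.
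- **MMSE.** Exact results cover Rayleigh fading [7] and the cases where either the intended stream or the interferers are Rician [8]. When both are Rician, [9] gives approximations. The results in [10] require a unitarily invariant ensemble, up to transmit correlation for ZF. Those in [11] are asymptotic and assume zero mean.
- **Eigenvalue statistics.** Exact formulas treat two-sided correlation without a mean, or a mean without correlation [12], [15]. With all three present, the mutual information has been characterized asymptotically [13], [14].

We know of no exact ZF or MMSE SNR distribution for a general mean of rank $r>1$, even without receive correlation.

### C. Problem and Approach

We seek the exact SNR distribution with no restriction on the mean, and use two approaches.

Without receive correlation, the ZF SNR depends on the interference only through a null space. A random unit vector in that space turns out to have an explicit density.

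In general, outage occurs exactly when a certain Hermitian random matrix has a negative eigenvalue, and it never has two. Thus, the outage probability is an expected eigenvalue count. We compute this count from an identity on the unit sphere whose integrand splits into two independent factors. This route was suggested by supersymmetric integration [18] and the Euler characteristic method [19], but the proofs use neither.

### D. Contributions

Herein, we:

- Extend the main theorem of [1] to every LoS rank, and replace its infinite series with a finite sum (Theorem 1).
- Derive in closed form the Laplace transform of the mean eigenvalue distribution of a doubly correlated noncentral Wishart matrix (Theorem 2).
- Express the ZF and MMSE outage probability (Theorem 3) and ergodic capacity (Corollary 2) as single integrals, for any mean and any Kronecker correlation.
- Bound the quadrature error (Proposition 1), and prove that the nonseparable problem is #P-hard (Proposition 2).

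### E. Paper Organization

Section II gives the model and two averaging formulas. Section III treats ZF without receive correlation, and Section IV treats the general case. Section V discusses evaluation. The Appendix proves Lemmas 1, 2, 3, and 5.

### F. Notation

- $\|\cdot\|$ is the Euclidean or spectral norm, and $\|\cdot\|_{\rm F}$ is the Frobenius norm.
- $\operatorname{adj}$ is the adjugate, and $\operatorname{ind}\mathbf X$ is the number of negative eigenvalues of $\mathbf X$.
- $\int_{\mathbb S_m}\mathrm d\mathbf x$ averages over the uniform probability measure on the unit sphere of $\mathbb C^m$.
- $[u^jv^j]f$ is the coefficient of $u^jv^j$ in $f$, and $(N)_j=N(N+1)\cdots(N+j-1)$.
- Contours are counterclockwise. An unspecified contour encloses all poles.

## II. Model and Assumptions

### A. Signal and Fading Models

There are $m$ transmit and $n$ receive antennas, and the per-symbol transmit SNR is $\Gamma_{\rm s}$. The receiver knows the $n\times m$ channel matrix

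$$\mathbf H=\mathbf H_{\rm d}+\mathbf R^{1/2}\mathbf W\mathbf T^{1/2}.\tag{1}$$

The entries of $\mathbf W$ are independent $\mathcal{CN}(0,1)$, and $\mathbf R,\mathbf T$ are positive definite. The mean $\mathbf H_{\rm d}$ is arbitrary, of rank $r$. The $K$-factor is absorbed into $\mathbf H_{\rm d}$ and $\mathbf T$. The model of [1] is the case $\mathbf R=\mathbf I$, $r=1$.

For Stream 1, the ZF SNR is $\Gamma_{\rm s}/[(\mathbf H^{\sf H}\mathbf H)^{-1}]_{1,1}$, where $n\ge m$. The MMSE SNR, with residual interference counted as noise, is $1/[(\mathbf I+\Gamma_{\rm s}\mathbf H^{\sf H}\mathbf H)^{-1}]_{1,1}-1$, for any $n,m$. Both can be written as

$$\gamma=\min_{\mathbf y:\,y_1=1}\Big\{\Gamma_{\rm s}\|\mathbf H\mathbf y\|^2+\delta\sum_{k=2}^m|y_k|^2\Big\},\tag{2}$$

with $\delta=0$ for ZF and $\delta=1$ for MMSE. The outage probability at threshold $\tau>0$ is $P_{\rm o}(\tau)=\Pr(\gamma<\tau)$.

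We partition $\mathbf H=(\mathbf h_1\ \ \mathbf H_2)$ and $\mathbf H_{\rm d}=(\mathbf h_{{\rm d},1}\ \ \mathbf H_{{\rm d},2})$. The corresponding lower blocks of $\mathbf T$ are $\mathbf t_{21}$ and $\mathbf T_{22}$.

### B. Averaging Formulas Used in Analysis

If $\mathbf x$ is a unit vector and $(\mathbf x\ \ \mathbf U)$ is unitary, then every square matrix $\mathbf C$ satisfies

$$\mathbf x^{\sf H}\operatorname{adj}(\mathbf C)\,\mathbf x=\det(\mathbf U^{\sf H}\mathbf C\mathbf U).\tag{3}$$

The next two lemmas are variants of known formulas, for the complex Bingham normalizing constant [16] and for averaged characteristic polynomials [17]. They are proved in Appendices A and B.

**Lemma 1.** *For $m\times m$ matrices $\mathbf Y$ and $\mathbf Z=\mathbf Z^{\sf H}$, and for $v>0$,*

$$\frac{v^m}{(m-1)!}\int_{\mathbb S_m}\mathbf x^{\sf H}\mathbf Y\mathbf x\,e^{-v\mathbf x^{\sf H}\mathbf Z\mathbf x}\,\mathrm d\mathbf x=\frac1{2\pi i}\oint e^{uv}\frac{\operatorname{tr}[\mathbf Y(u\mathbf I+\mathbf Z)^{-1}]}{\det(u\mathbf I+\mathbf Z)}\,\mathrm du.\tag{4}$$

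**Lemma 2.** *Let $\mathbf G=\mathbf M+\mathbf R^{1/2}\mathbf W$ be $n\times m$. For every $m\times m$ matrix $\mathbf C$,*

$$\mathbb E\det(\mathbf C+\mathbf G^{\sf H}\mathbf G)=\sum_{j\ge0}j!\,[u^jv^j]\det\begin{pmatrix}\mathbf C+u\mathbf I&-\mathbf M^{\sf H}\\ \mathbf M&\mathbf I+v\mathbf R\end{pmatrix}.\tag{5}$$

*In particular, for $\mathbf R=\mathbf I$ and $n\ge m$,*

$$\mathbb E\det(\mathbf G^{\sf H}\mathbf G)=\frac1{(n-m)!}\int_0^\infty e^{-w}\det(w\mathbf I_n+\mathbf M\mathbf M^{\sf H})\,\mathrm dw.\tag{6}$$

## III. Exact Analysis of ZF SNR Without Receive Correlation

In this section, $\mathbf R=\mathbf I$, $2\le m\le n$, and $N=n-m+1$.

### A. Conditioning on the Interference

Define $\Gamma_1=\Gamma_{\rm s}/[\mathbf T^{-1}]_{1,1}$ and

$$\boldsymbol\mu=\sqrt{[\mathbf T^{-1}]_{1,1}}\,(\mathbf h_{{\rm d},1}-\mathbf H_{{\rm d},2}\mathbf T_{22}^{-1}\mathbf t_{21}),\qquad \boldsymbol\Theta=\mathbf H_{{\rm d},2}\mathbf T_{22}^{-1}\mathbf H_{{\rm d},2}^{\sf H}.\tag{7}$$

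Let $\mathbf Q_2$ be the orthogonal projector onto the null space of $\mathbf H_2^{\sf H}$, which almost surely has dimension $N$.

The first step is as in [1]. The vector $\widetilde{\mathbf h}=\sqrt{[\mathbf T^{-1}]_{1,1}}(\mathbf h_1-\mathbf H_2\mathbf T_{22}^{-1}\mathbf t_{21})$ is $\mathcal{CN}(\boldsymbol\mu,\mathbf I)$ and independent of $\mathbf H_2$, and $\gamma=\Gamma_1\widetilde{\mathbf h}^{\sf H}\mathbf Q_2\widetilde{\mathbf h}$. Therefore, for $s<1/\Gamma_1$,

$$M_\gamma(s)=\mathbb Ee^{s\gamma}=\frac{\mathbb Ee^{\sigma\zeta}}{(1-\Gamma_1s)^N},\qquad \zeta=\boldsymbol\mu^{\sf H}\mathbf Q_2\boldsymbol\mu,\qquad\sigma=\frac{\Gamma_1s}{1-\Gamma_1s}.\tag{8}$$

### B. Distribution of a Random Null Vector

Given $\mathbf H_2$, draw $\boldsymbol\nu$ uniformly from the unit sphere of the null space of $\mathbf H_2^{\sf H}$. A coordinate of a uniform unit vector in $\mathbb C^N$ has absolute moment $j!/(N)_j$ of order $2j$. Hence,

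$$\mathbb E\zeta^j=\frac{(N)_j}{j!}\,\mathbb E|\boldsymbol\mu^{\sf H}\boldsymbol\nu|^{2j}.\tag{9}$$

Let

$$\mathbf P=\int_0^\infty e^{-w}\operatorname{adj}(w\mathbf I_n+\boldsymbol\Theta)\,\mathrm dw.\tag{10}$$

This matrix is obtained by replacing each power $w^k$ in the adjugate with $k!$.

**Lemma 3.** *For any rank of $\boldsymbol\Theta$, the density of $\boldsymbol\nu$ relative to the uniform probability measure on $\mathbb S_n$ is*

$$\frac1{(n-1)!}\;\boldsymbol\nu^{\sf H}\mathbf P\boldsymbol\nu\;e^{-\boldsymbol\nu^{\sf H}\boldsymbol\Theta\boldsymbol\nu}.\tag{11}$$

*Proof:* See Appendix C. ∎

### C. Closed-Form M.G.F. for Arbitrary Rank

With $\mathbf K_u=(u\mathbf I+\boldsymbol\Theta)^{-1}$, define the rational functions

$$\begin{aligned}h(u)&=\det(u\mathbf I+\boldsymbol\Theta),&\phi(u)&=1+\boldsymbol\mu^{\sf H}\mathbf K_u\boldsymbol\mu,\\ a(u)&=\operatorname{tr}(\mathbf P\mathbf K_u),& b(u)&=\boldsymbol\mu^{\sf H}\mathbf K_u\mathbf P\mathbf K_u\boldsymbol\mu.\end{aligned}\tag{12}$$

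Let $\kappa=\|\boldsymbol\mu\|^2+\operatorname{tr}\boldsymbol\Theta$, and let $\mathcal C$ be the circle $|u+\kappa/2|=\kappa/2+1$.

Note that $\operatorname{Re}\phi>0$ on $\mathcal C$. Indeed, if $\boldsymbol\mu\ne\mathbf 0$ and $\theta$ is an eigenvalue of $\boldsymbol\Theta$, the disc with diameter $[-\theta-\|\boldsymbol\mu\|^2,-\theta]$ lies inside $\mathcal C$. Outside that disc, $\operatorname{Re}(u+\theta)^{-1}>-\|\boldsymbol\mu\|^{-2}$.

**Theorem 1.** *For $\mathbf R=\mathbf I$, any $\mathbf T$, any $\mathbf H_{\rm d}$, and $s\le0$, the m.g.f. of the ZF SNR is*

$$M_\gamma(s)=\frac1{2\pi i}\oint_{\mathcal C}\frac{e^u}{h(u)}\left[\frac{a(u)}{(1-s\Gamma_1\phi(u))^N}+\frac{Ns\Gamma_1\,b(u)}{(1-s\Gamma_1\phi(u))^{N+1}}\right]\mathrm du.\tag{13}$$

*The integrand is $e^u$ times a rational function, and its poles are among the eigenvalues of $\sigma\boldsymbol\mu\boldsymbol\mu^{\sf H}-\boldsymbol\Theta$. Thus, $M_\gamma(s)$ is a sum of at most $r+1$ residues.*

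*Proof:* Put $\psi=\phi-1$ and $\boldsymbol\Theta_z=\boldsymbol\Theta-z\boldsymbol\mu\boldsymbol\mu^{\sf H}$. The rank-one update formulas give $\det(u\mathbf I+\boldsymbol\Theta_z)=h(1-z\psi)$ and

$$\frac{\operatorname{tr}[\mathbf P(u\mathbf I+\boldsymbol\Theta_z)^{-1}]}{\det(u\mathbf I+\boldsymbol\Theta_z)}=\frac1h\left[\frac a{1-z\psi}+\frac{zb}{(1-z\psi)^2}\right].\tag{14}$$

By Lemma 3, and Lemma 1 with $v=1$, for small real $z$ the mean of $e^{z|\boldsymbol\mu^{\sf H}\boldsymbol\nu|^2}$ is the integral of $e^u/(2\pi i)$ times (14) over $\mathcal C$. Comparing coefficients of $z^j$ and using (9) yields

$$\mathbb E\zeta^j=\frac{(N)_j}{2\pi i}\oint_{\mathcal C}\frac{e^u}h\,\big(a\psi^j+jb\psi^{j-1}\big)\,\mathrm du.$$

For small $|\sigma|$, the binomial series converges uniformly on $\mathcal C$, so that

$$\mathbb Ee^{\sigma\zeta}=\frac1{2\pi i}\oint_{\mathcal C}\frac{e^u}h\left[\frac a{(1-\sigma\psi)^N}+\frac{N\sigma b}{(1-\sigma\psi)^{N+1}}\right]\mathrm du.\tag{15}$$

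Since $(1-\Gamma_1s)(1-\sigma\psi)=1-s\Gamma_1\phi$, equation (8) gives (13) for small $|s|$. Both sides of (13) are analytic for $s\le0$, because $\zeta$ is bounded and $\operatorname{Re}\phi>0$ on $\mathcal C$. This proves (13).

To locate the poles, let $h_\sigma=\det(u\mathbf I+\boldsymbol\Theta_\sigma)$. The rational factor in (15) is

$$h^{N-2}\left[\frac{ah}{h_\sigma^N}+\frac{N\sigma\,bh^2}{h_\sigma^{N+1}}\right],$$

where $ah$ and $bh^2$ are polynomials. For $N\ge2$, its poles are therefore zeros of $h_\sigma$. For $N=1$, the same follows from (14).

These zeros lie in $[-\kappa,0]$, because $-1<\sigma\le0$. At most $r$ of them are nonzero, because the range of $\boldsymbol\Theta_\sigma$ lies in that of $\mathbf H_{\rm d}$. ∎

**Corollary 1.** *Let $t=\tau/\Gamma_1$ and $F_N(x)=1-e^{-x}\sum_{k<N}x^k/k!$. Under the assumptions of Theorem 1,*

$$P_{\rm o}(\tau)=\frac1{2\pi i}\oint_{\mathcal C}\frac{e^u}{h}\left[a\,F_N(t/\phi)-b\,\frac{t^Ne^{-t/\phi}}{(N-1)!\,\phi^{N+1}}\right]\mathrm du.\tag{16}$$

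*Proof:* The bracket is $(a+b\,\partial_\phi)F_N(t/\phi)$. For $s<0$ and $\operatorname{Re}\phi>0$,

$$-s\int_0^\infty e^{s\tau}F_N\big(\tau/(\Gamma_1\phi)\big)\,\mathrm d\tau=(1-s\Gamma_1\phi)^{-N}.$$

By (13), the two sides of (16) have the same Laplace transform. Both are continuous in $\tau$, so they are equal. ∎

**Remark 1.** For $r=1$, there is a unit vector $\mathbf e$ with $\boldsymbol\mu=\sqrt{x_1}\,\mathbf e$ and $\boldsymbol\Theta=x_2\mathbf e\mathbf e^{\sf H}$. Then $\mathbf P=(n-1)!\,\mathbf I+(n-2)!\,x_2(\mathbf I-\mathbf e\mathbf e^{\sf H})$, and (11) gives

$$\Pr(|\mathbf e^{\sf H}\boldsymbol\nu|^2>y)=(1-y)^{n-1}e^{-x_2y}=\sum_{l\ge0}\frac{e^{-x_2}x_2^l}{l!}(1-y)^{n-1+l}.$$

The $l$th beta component has $j$th moment $j!/(n+l)_j$. Hence, (8) and (9) yield

$$M_\gamma(s)=\frac1{(1-\Gamma_1s)^N}\sum_{l\ge0}\frac{e^{-x_2}x_2^l}{l!}\,{}_1F_1(N;n+l;\sigma x_1),$$

which is [1, Theorem 2]. Theorem 1 evaluates this series with two residues.

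## IV. Exact Analysis of ZF and MMSE with Two-Sided Correlation

### A. Outage as an Eigenvalue Count

For a fixed Hermitian $m\times m$ matrix $\mathbf B$, let

$$\mathbf M=\mathbf H_{\rm d}\mathbf T^{-1/2},\qquad\mathbf G=\mathbf H\mathbf T^{-1/2}=\mathbf M+\mathbf R^{1/2}\mathbf W,\qquad\mathbf X=\mathbf B+\mathbf G^{\sf H}\mathbf G.\tag{17}$$

For outage, we take

$$\mathbf B=\Gamma_{\rm s}^{-1}\,\mathbf T^{-1/2}\operatorname{diag}(-\tau,\delta,\dots,\delta)\,\mathbf T^{-1/2}.\tag{18}$$

Then $\mathbf X$ is congruent to $\Gamma_{\rm s}\mathbf H^{\sf H}\mathbf H+\operatorname{diag}(-\tau,\delta,\dots,\delta)$. The latter Hermitian form is nonnegative on the hyperplane $y_1=0$, so $\operatorname{ind}\mathbf X\le1$. By (2), it takes a negative value exactly when $\gamma<\tau$. Thus,

$$P_{\rm o}(\tau)=\mathbb E\operatorname{ind}\mathbf X.\tag{19}$$

### B. Deterministic Functions of the Channel Statistics

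For any Hermitian $\mathbf B$, define

$$\mathbf Z(v)=\mathbf B+\mathbf M^{\sf H}(\mathbf I+v\mathbf R)^{-1}\mathbf M,\tag{20}$$

$$\begin{aligned}d(u,v)&=\det(\mathbf I+v\mathbf R)\det(u\mathbf I+\mathbf Z(v)),\\ \mathbf A(u,v)&=\det(\mathbf I+v\mathbf R)\operatorname{adj}(u\mathbf I+\mathbf Z(v))=\sum_{k,j}\mathbf A_{k,j}u^kv^j.\end{aligned}\tag{21}$$

Both $d$ and $\mathbf A$ are polynomials. Indeed, $d$ is the block determinant in (5) with $\mathbf C=\mathbf B$, and the entries of $\mathbf A$ are its derivatives with respect to the entries of $\mathbf C$.

Differentiating (5) in the same way, at $\mathbf C=z\mathbf I+\mathbf B$, gives

$$\mathbb E\operatorname{adj}(z\mathbf I+\mathbf X)=\sum_{k=0}^{m-1}\boldsymbol\Pi_kz^k,\qquad\boldsymbol\Pi_k=\sum_{j=0}^{m-1-k}\frac{(k+j)!}{k!}\,\mathbf A_{k+j,\,j}.\tag{22}$$

Finally, let

$$\boldsymbol\Lambda(v)=\sum_{k=0}^{m-1}\frac{(k+1)!}{v^{k+2}}\,\boldsymbol\Pi_k,\qquad\mathbf J(v)=\frac1{2\pi i}\oint e^{uv}\,\frac{\mathbf A(u,v)}{d(u,v)^2}\,\mathrm du.\tag{23}$$

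Note that $\mathbf J(v)$ is a sum of at most $m$ residues, and that

$$\frac{\mathbf A}{d^2}=\frac{(u\mathbf I+\mathbf Z)^{-1}}{\det(\mathbf I+v\mathbf R)\det(u\mathbf I+\mathbf Z)}.$$

### C. Laplace Transform of the Mean Eigenvalue Distribution

**Lemma 4.** *Let $\mathbf X$ be any Hermitian $m\times m$ matrix, and write $\operatorname{adj}(z\mathbf I+\mathbf X)=\sum_k\mathbf C_kz^k$. For $v>0$,*

$$v\operatorname{tr}e^{-v\mathbf X}=\sum_{k=0}^{m-1}\partial_v^k\left[\frac{v^m}{(m-1)!}\int_{\mathbb S_m}\mathbf x^{\sf H}\mathbf C_k\mathbf x\;e^{-v\mathbf x^{\sf H}\mathbf X\mathbf x}\,\mathrm d\mathbf x\right].\tag{24}$$

*Proof:* Apply Lemma 1 to each bracket. The operator $\partial_v^k$ multiplies the contour integrand by $u^k$. Since $\sum_k\mathbf C_ku^k=\det(u\mathbf I+\mathbf X)\,(u\mathbf I+\mathbf X)^{-1}$, the right side of (24) equals

$$\frac1{2\pi i}\oint e^{uv}\operatorname{tr}\big[(u\mathbf I+\mathbf X)^{-2}\big]\,\mathrm du=v\operatorname{tr}e^{-v\mathbf X}.\qquad∎$$

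**Theorem 2.** *For $\mathbf X$ in (17), any Hermitian $\mathbf B$, and $v>0$,*

$$L(v):=\mathbb E\operatorname{tr}e^{-v\mathbf X}=\frac1v\sum_{k=0}^{m-1}\partial_v^k\operatorname{tr}[\boldsymbol\Pi_k\mathbf J(v)].\tag{25}$$

*Proof:* Take expectations in (24). They commute with the integral and the derivatives: $\mathbf X\succeq\mathbf B$, so each integrand and its $v$-derivatives are bounded by a polynomial in $\|\mathbf G\|$, locally uniformly in $v$.

Fix $\mathbf x$, and let $(\mathbf x\ \ \mathbf U)$ be unitary. By (3), $\mathbf x^{\sf H}\mathbf C_k\mathbf x$ depends only on $\mathbf W\mathbf U$. On the other hand, $\mathbf x^{\sf H}\mathbf X\mathbf x=\mathbf x^{\sf H}\mathbf B\mathbf x+\|\mathbf G\mathbf x\|^2$ depends only on $\mathbf W\mathbf x$. The two factors in the integrand of (24) are therefore independent.

By (22), the first factor has mean $\mathbf x^{\sf H}\boldsymbol\Pi_k\mathbf x$. Since $\mathbf G\mathbf x\sim\mathcal{CN}(\mathbf M\mathbf x,\mathbf R)$, the second has mean

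$$\mathbb Ee^{-v\mathbf x^{\sf H}\mathbf X\mathbf x}=\frac{e^{-v\mathbf x^{\sf H}\mathbf Z(v)\mathbf x}}{\det(\mathbf I+v\mathbf R)}.$$

Lemma 1, with $\mathbf Y=\boldsymbol\Pi_k$ and $\mathbf Z=\mathbf Z(v)$, now shows that the $k$th bracket has mean $\operatorname{tr}[\boldsymbol\Pi_k\mathbf J(v)]$. ∎

### D. Principal Result: Exact Outage Probability

Let $r_0$ be the smallest eigenvalue of $\mathbf R$. For complex $v$ with $|v|>1/r_0$,

$$\|\mathbf Z(v)-\mathbf B\|\le\epsilon(v):=\frac{\|\mathbf M\|^2}{r_0|v|-1}.$$

Suppose that $-u$ is at distance $D>\epsilon(v)$ from the spectrum of $\mathbf B$. Because $\mathbf B$ is Hermitian, the Neumann series gives

$$\|(u\mathbf I+\mathbf Z(v))^{-1}\|\le\frac1{D-\epsilon(v)}.\tag{26}$$

The same bound holds for every matrix on the segment from $\mathbf B$ to $\mathbf Z(v)$.

For each distinct eigenvalue $\lambda$ of $\mathbf B$, let $\mathbf J_\lambda(v)$ be the integral in (23) taken over a small fixed circle around $u=-\lambda$. By (26), for large $|v|$ these functions are holomorphic and sum to $\mathbf J(v)$.

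**Lemma 5.** *For any Hermitian $\mathbf B$ and all sufficiently large $\rho$,*

$$\mathbb E\operatorname{ind}\mathbf X=\sum_{\lambda<0}\frac1{2\pi i}\oint_{|v|=\rho}\operatorname{tr}[\boldsymbol\Lambda(v)\mathbf J_\lambda(v)]\,\mathrm dv.\tag{27}$$

*Proof:* See Appendix D. ∎

The matrix $\mathbf B$ in (18) has exactly one negative eigenvalue, which we denote by $-\beta$. For ZF, $\beta=\tau[\mathbf T^{-1}]_{1,1}/\Gamma_{\rm s}$.

**Theorem 3.** *Consider ZF or MMSE with any $\mathbf H_{\rm d}$, $\mathbf R$, and $\mathbf T$. Take $\mathbf B$ from (18), and let*

$$q(u,v)=\operatorname{tr}[\boldsymbol\Lambda(v)\mathbf A(u,v)],\qquad\rho_0=\frac{1+2\|\mathbf M\|^2/\beta}{r_0}.$$

*For $|v|>\rho_0$, the polynomial $d(\cdot,v)$ has exactly one zero $\omega(v)$ in the disc $|u-\beta|<\beta/2$, and this zero is simple. For every $\rho>\rho_0$,*

$$P_{\rm o}(\tau)=\frac1{2\pi i}\oint_{|v|=\rho}\Phi(v)\,\mathrm dv,\tag{28}$$

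*where*

$$\Phi(v)=\left.e^{uv}\;\frac{(vq+\partial_uq)\,\partial_ud-q\,\partial_u^2d}{(\partial_ud)^3}\right|_{u=\omega(v)}.\tag{29}$$

*Proof:* For $|v|>\rho_0$, we have $\epsilon(v)<\beta/2$. On the circle $|u-\beta|=\beta/2$, we have $D\ge\beta/2$, since the other eigenvalues of $\mathbf B$ are nonnegative.

By (26), no zero of the determinant crosses this circle as $\mathbf B$ is deformed linearly into $\mathbf Z(v)$. Thus, $d(\cdot,v)$ has exactly one zero inside it, counted with multiplicity.

Taking this circle as the contour extends $\mathbf J_{-\beta}$ holomorphically to $|v|>\rho_0$. Then $\operatorname{tr}[\boldsymbol\Lambda\mathbf J_{-\beta}]$ is the residue of $e^{uv}q/d^2$ at $u=\omega(v)$, which is (29). Equations (19) and (27) give (28) for large $\rho$. Cauchy's theorem extends it to all $\rho>\rho_0$. ∎

**Remark 2.** Two special cases can be checked directly. For $m=1$,

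$$\Phi(v)=\frac{\exp\{v\beta-v\mathbf M^{\sf H}(\mathbf I+v\mathbf R)^{-1}\mathbf M\}}{v\det(\mathbf I+v\mathbf R)},$$

which is the classical inversion integrand for a Gaussian quadratic form. For $\mathbf R=\mathbf I$, it yields the complement of a generalized Marcum $Q$-function, so an elementary formula should not be expected in place of (28).

Next, take MMSE with $n=1$, $m=2$, $\mathbf R=1$, $\mathbf T=\mathbf I$, $\Gamma_{\rm s}=1$, and $\mathbf H_{\rm d}=(0\ \ \sqrt x)$. With $E=(1+\tau)(1+v)+x$,

$$\Phi(v)=\frac{e^{\tau v}}{v^2}\left[\frac{2+(2+x)v}{E}-\frac{(1+\tau+x)(1+v)}{E^2}\right].$$

The two residues sum to $1-(1+\tau)^{-1}e^{-\tau-\tau x/(1+\tau)}$. This agrees with direct evaluation of $\Pr\{|h_1|^2<\tau(1+|h_2|^2)\}$.

### E. Exact Ergodic Capacity

As in [20], the rate is a difference of two log-determinants. Write $\mathcal I(\mathbf H,\mathbf D)=\mathbb E\ln\det(\mathbf D+\Gamma_{\rm s}\mathbf H^{\sf H}\mathbf H)$.

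**Corollary 2.** *Let $\mathbf D\succeq\mathbf 0$, and assume that $n\ge m$ or that $\mathbf D$ is nonsingular. With $L(v)$ from (25) for $\mathbf B=\Gamma_{\rm s}^{-1}\mathbf T^{-1/2}\mathbf D\mathbf T^{-1/2}$,*

$$\mathcal I(\mathbf H,\mathbf D)=\ln\det(\Gamma_{\rm s}\mathbf T)+\int_0^\infty\frac{me^{-v}-L(v)}v\,\mathrm dv.\tag{30}$$

*The Stream-1 ergodic capacity, for either detector, is*

$$\mathbb E\log_2(1+\gamma)=\frac{\mathcal I\big(\mathbf H,\operatorname{diag}(1,\delta,\dots,\delta)\big)-\mathcal I(\mathbf H_2,\delta\mathbf I)}{\ln2}.\tag{31}$$

*Here, (30) also applies to $\mathbf H_2$, with $\mathbf H_{{\rm d},2}$, $\mathbf T_{22}$, and $m-1$ in place of $\mathbf H_{\rm d}$, $\mathbf T$, and $m$.*

*Proof:* Apply $\ln\lambda=\int_0^\infty(e^{-v}-e^{-v\lambda})v^{-1}\mathrm dv$ to each eigenvalue $\lambda_j$ of $\mathbf X$. For each $\lambda$, the integrand has constant sign. Also, $\mathbb E|\ln\lambda_j|<\infty$, because $\|\mathbf X\|$ has finite moments and $\det\mathbf X$ is a nonzero polynomial in Gaussian variables. Fubini's theorem gives (30).

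By (2), $1+\gamma$ is the Schur complement of the lower-right block in $\operatorname{diag}(1,\delta,\dots,\delta)+\Gamma_{\rm s}\mathbf H^{\sf H}\mathbf H$. This gives (31). ∎

**Remark 3.** For $\mathbf D=\mathbf I$, (30) is the exact ergodic mutual information of channel (1), which [13], [14] approximate for large arrays. Further, Lemma 5 with $\mathbf B=-\ell\mathbf I$ gives the mean number of eigenvalues of $\mathbf G^{\sf H}\mathbf G$ below any level $\ell$.

## V. Evaluation and the Role of Separability

### A. Quadrature Error for Kronecker Channels

The trapezoidal rule converges geometrically for analytic periodic integrands [21]. For (28), the constants are explicit.

**Proposition 1.** *Let $\rho_1=(2+4\|\mathbf M\|^2/\beta)/r_0$ and $v_l=2\rho_1e^{2\pi il/Q}$. Then*

$$\left|P_{\rm o}(\tau)-\frac1Q\sum_{l=1}^Qv_l\Phi(v_l)\right|\le\frac{2S}{2^Q-1},$$

*where*

$$S=8m\rho_1\Big(\frac4\beta\Big)^me^{6\beta\rho_1}\sum_{k=0}^{m-1}\frac{(k+1)!}{\rho_1^{k+2}}\,\|\boldsymbol\Pi_k\|.$$

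*Proof:* Let $\rho_1\le|v|\le4\rho_1$ and $|u-\beta|=\beta/2$. Then $\epsilon(v)\le\beta/4$, so (26) bounds the inverse by $4/\beta$. Also, $|\det(\mathbf I+v\mathbf R)|\ge1$ and $|uv|\le6\beta\rho_1$. Inserting these bounds into $\Phi=\operatorname{tr}[\boldsymbol\Lambda\mathbf J_{-\beta}]$ gives $|v\Phi(v)|\le S$.

By Cauchy's estimates, the $j$th Fourier coefficient of $v\Phi(v)$ on $|v|=2\rho_1$ has modulus at most $S2^{-|j|}$. The quadrature error is the sum of the coefficients whose indices are nonzero multiples of $Q$. ∎

Thus, $p+2+\log_2S$ nodes give absolute error at most $2^{-p}$. Since $\|\boldsymbol\Pi_k\|\le\binom{m-1}k\mathbb E\|\mathbf X\|^{m-1-k}$, the quantity $\ln S$ is at most $(12\beta+24\|\mathbf M\|^2)/r_0$ plus terms polynomial in the dimensions and in the logarithms of the parameters.

The coefficients in (21) can be found by interpolation. Each node then requires one polynomial root and polynomially many arithmetic operations. The terms of the sum can be much larger than the result, so extended precision may be needed at large $K$.

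### B. Hardness for Nonseparable Channels

One would like a similarly efficient formula for every Gaussian channel. Unless all #P problems are solvable in polynomial time, there is none, even for independent entries. The reduction uses the known link between mean determinants and permanents; see [22].

**Proposition 2.** *Let $\Gamma_{\rm s}=1$, and let $\mathbf H$ have independent complex Gaussian entries with means and variances in $\{0,1\}$. For either detector, computing $P_{\rm o}(\tau)$ to within $2^{-p}$ is #P-hard. The input consists of the means, the variances, a rational $\tau$, and $p$ in unary.*

*Proof:* Counting the matchings of all sizes in a bipartite graph is #P-complete [23]. Let $\mathbf V$ be the $k\times k$ biadjacency matrix of such a graph. Let $\mathbf F$ have independent entries $\mathcal{CN}(0,[\mathbf V]_{i,j})$, and let $\mathbf g\sim\mathcal{CN}(\mathbf 0,\mathbf I_k)$ be independent of $\mathbf F$. Take

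$$\mathbf H=\begin{pmatrix}\mathbf 0&\mathbf I_k\\ \mathbf g&\mathbf F\end{pmatrix}\ \text{for ZF},\qquad\mathbf H=(\mathbf g\ \ \mathbf F)\ \text{for MMSE}.$$

In both cases, (2) gives $\gamma=\mathbf g^{\sf H}\mathbf S^{-1}\mathbf g$, with $\mathbf S=\mathbf I+\mathbf F\mathbf F^{\sf H}$.

By the Cauchy–Binet formula, $\det\mathbf S$ is the sum of the squared moduli of all minors of $\mathbf F$, including the empty one. The mean of each term is the permanent of the corresponding submatrix of $\mathbf V$. Hence, $\mathbb E\det\mathbf S$ is the number of matchings.

Given $\mathbf F$, outage means that $\mathbf g$ lies in an ellipsoid of volume $\pi^k\tau^k\det\mathbf S/k!$. On this ellipsoid, $1-\tau\operatorname{tr}\mathbf S\le e^{-\|\mathbf g\|^2}\le1$. Therefore,

$$0\le\mathbb E\det\mathbf S-k!\,\tau^{-k}P_{\rm o}(\tau)\le\tau\,\mathbb E\big[(\operatorname{tr}\mathbf S)^{k+1}\big]\le\tau(3k^3)^{k+1}.$$

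The last step is Minkowski's inequality: $\operatorname{tr}\mathbf S$ is $k$ plus at most $k^2$ unit exponential variables, each with $L^{k+1}$ norm at most $k+1$.

Choose $\tau=\tfrac14(3k^3)^{-k-1}$. A value of $P_{\rm o}(\tau)$ with error at most $\tau^k/(8\,k!)$ then determines the integer $\mathbb E\det\mathbf S$ by rounding. This requires only $p=O(k^2\log k)$. ∎

This result concerns high-precision evaluation. It does not exclude coarse approximation by simulation, or efficient formulas for particular nonseparable families.

## VI. Summary, Conclusions, and Future Work

We have obtained the exact ZF and MMSE SNR distributions under Rician fading with any mean and any Kronecker correlation. For ZF without receive correlation, the m.g.f. is a finite sum of residues, which contains the rank-1 series of [1] as a special case. In general, the outage probability and the ergodic capacity are single integrals. For arbitrary Gaussian channels, high-precision evaluation is #P-hard.

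This paper reports no numerical experiments, and it does not prove stability in fixed precision. Choosing contours that avoid cancellation at large $K$ is left for future work, as are the joint distribution of several streams and the real-valued problem of [6].

## Appendix

### A. Proof of Lemma 1

For real $u>\|\mathbf Z\|$, a standard Gaussian integral gives

$$\frac1{\pi^m}\int_{\mathbb C^m}\mathbf y^{\sf H}\mathbf Y\mathbf y\;e^{-\mathbf y^{\sf H}(u\mathbf I+\mathbf Z)\mathbf y}\,\mathrm d\mathbf y=\frac{\operatorname{tr}[\mathbf Y(u\mathbf I+\mathbf Z)^{-1}]}{\det(u\mathbf I+\mathbf Z)}.$$

Substitute $\mathbf y=\sqrt v\,\mathbf x$, for which $\pi^{-m}\mathrm d\mathbf y=v^{m-1}\mathrm dv\,\mathrm d\mathbf x/(m-1)!$. The left side becomes the Laplace transform, in $v$, of the left side of (4). The right side is a rational function that vanishes at infinity. Its inverse Laplace transform is the right side of (4). ∎

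### B. Proof of Lemma 2

After a unitary row transformation, we may assume that $\mathbf R=\operatorname{diag}(r_1,\dots,r_n)$. Let

$$f(\mathbf G,u,v)=\det\begin{pmatrix}\mathbf C+u\mathbf I&-\mathbf G^{\sf H}\\ \mathbf G&\mathbf I+v\mathbf R\end{pmatrix},$$

so that $f(\mathbf G,0,0)=\det(\mathbf C+\mathbf G^{\sf H}\mathbf G)$. As $f$ is a polynomial in the entries $g_{ik}$ and $\bar g_{ik}$, its Gaussian mean is $e^\Delta f$ evaluated at $\mathbf G=\mathbf M$, where

$$\Delta=\sum_{i,k}r_i\,\frac{\partial^2}{\partial g_{ik}\,\partial\bar g_{ik}}.$$

For any square matrix $\mathbf K$ and indices $j\ne l$, antisymmetry of the determinant gives

$$\frac{\partial^2\det\mathbf K}{\partial K_{jl}\,\partial K_{lj}}=-\frac{\partial^2\det\mathbf K}{\partial K_{jj}\,\partial K_{ll}}.$$

Take $j=k$ and $l=m+i$, multiply by $r_i$, and sum. Because the upper-right block is $-\mathbf G^{\sf H}$, this yields $\Delta f=\partial_u\partial_vf$. The two operators commute, so $e^\Delta f=e^{\partial_u\partial_v}f$. Setting $u=v=0$ proves (5).

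For (6), write $\det(w\mathbf I_m+\mathbf M^{\sf H}\mathbf M)=\sum_jc_jw^j$. With $\mathbf C=\mathbf 0$ and $\mathbf R=\mathbf I$, the block determinant in (5) is $\sum_jc_ju^j(1+v)^{n-m+j}$. Thus, (5) equals $\sum_jc_j(n-m+j)!/(n-m)!$, which is the right side of (6). ∎

### C. Proof of Lemma 3

The matrix $\mathbf G_2=\mathbf H_2\mathbf T_{22}^{-1/2}$ has the same column space as $\mathbf H_2$. It has independent unit-variance entries, and its mean $\mathbf M_2$ satisfies $\mathbf M_2\mathbf M_2^{\sf H}=\boldsymbol\Theta$.

Choose $\mathbf U$, as a measurable function of $\boldsymbol\nu$, so that $(\boldsymbol\nu\ \ \mathbf U)$ is unitary. Put $\mathbf G_\perp=\mathbf U^{\sf H}\mathbf G_2$ and $\mathbf M_\perp=\mathbf U^{\sf H}\mathbf M_2$. Since $\boldsymbol\nu^{\sf H}\mathbf G_2=\mathbf 0$, we have $\mathbf G_2=\mathbf U\mathbf G_\perp$.

First, suppose that $\mathbf M_2=\mathbf 0$. The joint law of $(\boldsymbol\nu,\mathbf G_2)$ is invariant under simultaneous left multiplication by a unitary matrix. Consequently, $\boldsymbol\nu$ is uniform and independent of $\mathbf G_2^{\sf H}\mathbf G_2$. Given $\boldsymbol\nu$, the $(n-1)\times(m-1)$ matrix $\mathbf G_\perp$ has a left-unitarily invariant law. Its Gram matrix is $\mathbf G_2^{\sf H}\mathbf G_2$, which is Wishart with $n$ degrees of freedom.

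A left-invariant law is determined by the law of its Gram matrix. The ratio of the complex Wishart densities with $n$ and $n-1$ degrees of freedom therefore shows that, given $\boldsymbol\nu$, the matrix $\mathbf G_\perp$ has density

$$\frac{(n-m)!}{(n-1)!}\det(\mathbf G_\perp^{\sf H}\mathbf G_\perp)$$

relative to the standard Gaussian law.

For general $\mathbf M_2$, the conditional law of $\boldsymbol\nu$ given $\mathbf G_2$ is unchanged. The joint law is thus multiplied by the likelihood ratio

$$e^{2\operatorname{Re}\operatorname{tr}(\mathbf M_2^{\sf H}\mathbf G_2)-\|\mathbf M_2\|_{\rm F}^2}=e^{-\boldsymbol\nu^{\sf H}\boldsymbol\Theta\boldsymbol\nu}\;e^{2\operatorname{Re}\operatorname{tr}(\mathbf M_\perp^{\sf H}\mathbf G_\perp)-\|\mathbf M_\perp\|_{\rm F}^2}.$$

The last factor shifts the standard Gaussian law to mean $\mathbf M_\perp$. Integrating out $\mathbf G_\perp$ with (6) gives the density of $\boldsymbol\nu$ as

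$$\frac{e^{-\boldsymbol\nu^{\sf H}\boldsymbol\Theta\boldsymbol\nu}}{(n-1)!}\int_0^\infty e^{-w}\det(w\mathbf I_{n-1}+\mathbf U^{\sf H}\boldsymbol\Theta\mathbf U)\,\mathrm dw.$$

By (3) and (10), the integral equals $\boldsymbol\nu^{\sf H}\mathbf P\boldsymbol\nu$. ∎

### D. Proof of Lemma 5

We first bound $\mathbf J_\lambda$. Let $c=2\|\mathbf M\|^2/r_0$, so that $\epsilon(v)\le c/|v|$ for large $|v|$. By (26), the contour of $\mathbf J_\lambda(v)$ can be shrunk to $|u+\lambda|=(c+1)/|v|$. On this circle,

$$\|(u\mathbf I+\mathbf Z(v))^{-1}\|\le|v|,\qquad|e^{(u+\lambda)v}|\le e^{c+1},\qquad|\det(\mathbf I+v\mathbf R)|\ge1.$$

Hence, $e^{\lambda v}\mathbf J_\lambda(v)=O(|v|^m)$, so this function has at most a pole at infinity. The same is then true of

$$g_\lambda(v)=e^{\lambda v}\,v^{-2}\sum_{k=0}^{m-1}\partial_v^k\operatorname{tr}[\boldsymbol\Pi_k\mathbf J_\lambda(v)].$$

Next, let $F(\ell)$ be the mean number of eigenvalues of $\mathbf X$ strictly below $\ell$. This function is bounded and left-continuous, and it vanishes for $\ell\le\lambda_{\min}(\mathbf B)$. By Theorem 2, for large real $v$,

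$$\int_{\mathbb R}e^{-v\ell}F(\ell)\,\mathrm d\ell=\frac{L(v)}v=\sum_\lambda e^{-\lambda v}g_\lambda(v).$$

Choose an integer $p\ge1$ such that every $v^{-p}g_\lambda(v)$ vanishes at infinity. Each such function is a convergent series $\sum_{j\ge0}c_jv^{-j-1}$ for large $|v|$. It is therefore the Laplace transform, on $[0,\infty)$, of the entire function

$$\sum_{j\ge0}c_j\frac{\ell^j}{j!}=\frac1{2\pi i}\oint_{|v|=\rho}e^{\ell v}\,v^{-p}g_\lambda(v)\,\mathrm dv.$$

Let $F_p$ be the $p$-fold integral of $F$ from $-\infty$. Its Laplace transform is $L(v)/v^{p+1}$. Uniqueness of Laplace transforms gives, for almost every $\ell$,

$$F_p(\ell)=\sum_{\lambda<\ell}\frac1{2\pi i}\oint_{|v|=\rho}e^{(\ell-\lambda)v}\,v^{-p}g_\lambda(v)\,\mathrm dv.$$

Take an interval $(-\eta,0)$ that contains no eigenvalue of $\mathbf B$. On it, both sides are continuous, and the sum runs over all $\lambda<0$. Differentiating $p$ times gives $F(\ell)$ for almost every $\ell$ in the interval. Letting $\ell\uparrow0$ and using left-continuity yields

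$$\mathbb E\operatorname{ind}\mathbf X=F(0)=\sum_{\lambda<0}\frac1{2\pi i}\oint_{|v|=\rho}v^{-2}\sum_{k=0}^{m-1}\partial_v^k\operatorname{tr}[\boldsymbol\Pi_k\mathbf J_\lambda(v)]\,\mathrm dv.$$

Finally, integrate the $k$th term by parts $k$ times around the closed contour. Since $(-\partial_v)^kv^{-2}=(k+1)!\,v^{-k-2}$, the result is (27). ∎
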